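\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Convolution inequalities for the gain operator]{A short proof of the convolution inequalities for the Boltzmann gain operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Young and Hardy-Littlewood-Sobolev inequalities of Alonso, Carneiro and Gamba for the Boltzmann gain operator. It covers all dimensions, elastic and inelastic collisions, and the full range of exponents. At a fixed scattering angle, the joint distribution of any two of the three velocities in the weak form is dominated by Lebesgue measure, so Young's inequality is one application of H\"older's. The inequality for soft potentials then follows from Young's through a pointwise estimate, with no division into cases, no interpolation theorem and no appeal to the classical Hardy-Littlewood-Sobolev inequality. The constants are explicit and are finite whenever the original ones are. A short variant also recovers the original numerical constants for soft potentials.
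\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A dilute gas in dimension $n\ge2$ is described by a density $f(x,v,t)$ that solves the Boltzmann equation
\[
(\partial_t+v\cdot\nabla_x)f=Q^+(f,f)-Q^-(f,f).
\]
The two collision terms make sense separately when the angular part of the collision kernel is integrable, which is Grad's cut-off. The loss term $Q^-$ is then the product of $f$ with a convolution. The gain term $Q^+$ is not a convolution, but it obeys similar inequalities. Alonso, Carneiro and Gamba \cite{ACG} established this principle in general form. They proved a Young inequality for hard potentials and a Hardy-Littlewood-Sobolev (HLS) inequality for soft potentials, both with explicit constants and a variable restitution coefficient.

\subsection{Aim of the paper}
Our aim is a short proof of both theorems. The argument of \cite{ACG} goes through a bilinear spherical operator, which is reduced to radial functions by an $L^p$-symmetrization and then estimated in spaces with power weights. For soft potentials it continues with two applications of the classical HLS inequality, whose exponents must solve a system of six equations. This gives the bound $L^p\times L^q\to L^r$ for $r<q$. A symmetric argument gives it for $r<p$, and bilinear Riesz-Thorin interpolation fills the remaining range.

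We replace these steps by two observations. First, once the scattering angle is fixed, Young's inequality needs only an unweighted $L^1$ estimate for a single function. Second, the soft potential inequality is a consequence of Young's. Its integrand is bounded pointwise by the integrand of a Young inequality plus three terms, each involving only one of the three functions, and these terms can be integrated exactly. Sections 3--5 contain the complete proofs. They use nothing beyond H\"older's inequality and basic integration theory.

\section{Main Results}

\subsection{Preliminaries}
We work in the setting of \cite{ACG}. The restitution coefficient $e:[0,\infty)\to[0,1]$ satisfies:
\begin{itemize}
\item[(i)] $e$ is absolutely continuous and non-increasing;
\item[(ii)] $z\,e(z)$ is non-decreasing.
\end{itemize}
Put $\beta=(1+e)/2$ and $\beta_0=\beta(0)$. For $v,v_*\in\R^n$ and $\omega\in S^{n-1}$, let $u=v-v_*$, $\hat u=u/|u|$ and
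\begin{equation}\label{vel}
u^-=\tfrac{\beta}{2}(u-|u|\omega),\qquad u^+=u-u^-,\qquad v'=v-u^-=v_*+u^+,
\end{equation}
where $\beta$ is evaluated at $z=|u|\sqrt{(1-\hat u\cdot\omega)/2}$. Given $\lambda>-n$ and an angular kernel $b\ge0$, the gain operator is defined by
\begin{equation}\label{weak}
\int_{\R^n}Q^+(f,g)\,\psi\dd v=\int_{\R^{2n}}\int_{S^{n-1}}f(v)g(v_*)\psi(v')\,|u|^\lambda\, b(\hat u\cdot\omega)\dd\omega\dd v_*\dd v .
\end{equation}
For $-1<s<1$ let $\mathrm{d}\xi(s)=b(s)(1-s^2)^{\frac{n-3}{2}}\dd s$ and
\[
c_-(s)=\tfrac12\Bigl(\tfrac{1-s}{2}\Bigr)^{1/2},\qquad
c_+(s)=\Bigl(\tfrac{1+s}{2}+(1-\beta_0)^2\,\tfrac{1-s}{2}\Bigr)^{1/2}.
\]
The angular kernel enters our estimates through
\[
A(\sigma_-,\sigma_+)=|S^{n-2}|\int_{-1}^1c_-(s)^{-n\sigma_-}\,c_+(s)^{-n\sigma_+}\dd\xi(s).
\]
Grad's cut-off is the condition $A(0,0)<\infty$. By H\"older's inequality, $\log A$ is convex. As in \cite{ACG}, each estimate below asserts that $Q^+$ extends to a bounded operator when the constant in it is finite.

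We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $p'$ for the conjugate exponent and $V_n$ for the volume of the unit ball. With $\br v=\max\{1,|v|\}$, the weighted norms are
\[
\|f\|_{L^p_k}=\Bigl(\int_{\R^n}|f|^p(1+|v|^{pk})\dd v\Bigr)^{1/p},\qquad \|f\|_{L^\infty_k}=\|\br\cdot^kf\|_\infty .
\]

\subsection{Description of the results}
The first result concerns hard potentials and Maxwell molecules. It is proved in Section 4.

\begin{theorem}\label{Young}
Let $1\le p,q,r\le\infty$ with $1/p+1/q=1+1/r$, and let $\lambda,\alpha\ge0$. Then
\[
\|Q^+(f,g)\|_{L^r_\alpha}\le 2^{\lambda+\frac\alpha2+\frac1r}\,A\bigl(\tfrac1{q'},\tfrac1{p'}\bigr)\,\|f\|_{L^p_{\alpha+\lambda}}\|g\|_{L^q_{\alpha+\lambda}}.
\]
\end{theorem}

In our notation the constant of \cite[Theorem 1]{ACG} is
\[
2^{\lambda+2+\frac\alpha2+\frac1r}\,A\bigl(\tfrac1{r'},0\bigr)^{r'/q'}A\bigl(0,\tfrac1{r'}\bigr)^{r'/p'},
\]
read as $2^{\lambda+3+\alpha/2}A(0,0)$ when $r=1$. Since $1/p'+1/q'=1/r'$ and $\log A$ is convex, our constant is at most a quarter of this one.

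For soft potentials, $-n<\lambda<0$, we write
\[
\delta=-\lambda/n,\qquad \kappa=1-\delta,
\]
so that $0<\delta,\kappa<1$. The following is proved in Section 5.

\begin{theorem}\label{HLS}
Let $-n<\lambda<0$ and $1<p,q,r<\infty$ with $1/p+1/q=\kappa+1/r$. There exist $\sigma_-,\sigma_+\ge0$ such that
\begin{equation}\label{adm}
\sigma_->\frac1p-\frac1r,\qquad \sigma_+>\frac1q-\frac1r,\qquad \sigma_-+\sigma_+<\min\Bigl\{\kappa,\frac1{r'}\Bigr\}.
\end{equation}
For every such pair,
\begin{equation}\label{HLSineq}
\|Q^+(f,g)\|_r\le\frac1\kappa\Bigl(\frac{3V_n}{1-\eta}\Bigr)^{\delta}A(\sigma_-,\sigma_+)\,\|f\|_p\|g\|_q,
\end{equation}
where $\eta=\max\{p(\kappa-\sigma_+),\ q(\kappa-\sigma_-),\ r'(\sigma_-+\sigma_+)\}\in(0,1)$.
\end{theorem}

We call a pair $\sigma_\pm\geq0$ satisfying \eqref{adm} \emph{admissible}. If $r<\min\{p,q\}$, then $(0,0)$ is admissible and Grad's cut-off suffices.

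In Section 6.1 we check that, for a suitable admissible pair, $A(\sigma_-,\sigma_+)$ is at most the angular factor in \cite[Theorem 2]{ACG}. Thus Theorem \ref{HLS} covers every exponent and every kernel covered there. The numerical factor in \eqref{HLSineq} is different from the original one and need not be smaller, so we also show how to recover the original value. Only that step uses the classical HLS inequality. In Section 6.2 we treat general potentials in weak Lebesgue spaces.

\subsection{Related literature}
The convolution behavior of $Q^+$ was discovered by Gustafsson \cite{G} and developed in \cite{MV,GPV,DKR}. Radial symmetrization was introduced in \cite{AC}, extended in \cite{ACG}, and is also the method of the survey \cite{AG}. Ampatzoglou and L\'eger \cite{AL} avoid it for elastic collisions in $\R^3$ with bounded $b$, using the change of variables $u\mapsto u^\pm$ at fixed $\omega$ (compare \cite{ADVW}). Their work and \cite{HJKL} give estimates without loss of moments for more special kernels. We know of no proof of the two theorems in the present generality other than that of \cite{ACG}.

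Several of our ingredients are borrowed. Lemma \ref{L1} is the linear, unweighted, fixed-angle core of \cite[Lemmas 3 and 4]{ACG}. The rotation invariance and the two derivative bounds in its proof come from there. The three-factor H\"older inequality in Lemma \ref{L2} is the textbook proof of Young's inequality \cite[Section 4.2]{LL}, also used in \cite{AC,ACG}. The pointwise estimate of Section 5 is a relative of the layer cake proof of the HLS inequality in \cite[Section 4.3]{LL}, where one of three factors is discarded, and of Hedberg's splitting at a variable threshold \cite{H}.

Finally, the gain operator at a fixed angle resembles the bilinear fractional integrals of \cite{KS,GK}. Bounds for these that are uniform in a parameter, in the range corresponding to $r<\min\{p,q\}$, are due to Alves, Grafakos and Tzavaras; see \cite{AlG}. That theory rests on weak-type estimates and interpolation.

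\section{Collisions at a Fixed Angle}

Fix $s\in(-1,1)$. Let $m_s$ be the measure on pairs $(u,\omega)$ under which $u$ has Lebesgue measure and, given $u$, the vector $\omega$ has the uniform probability distribution on $\{\omega\in S^{n-1}:\hat u\cdot\omega=s\}$. Put $\mathrm{d}\mu_s=\mathrm{d}v\dd m_s(u,\omega)$. Polar coordinates on the sphere turn \eqref{weak} into
\begin{equation}\label{slice}
\int_{\R^n}Q^+(f,g)\,\psi\dd v=|S^{n-2}|\int_{-1}^1\Bigl(\int f(v)g(v_*)\psi(v')\,|u|^\lambda\dd\mu_s\Bigr)\dd\xi(s).
\end{equation}
For fixed $(u,\omega)$, the velocities $v,v_*,v'$ are translates of one another. Hence, for Borel $h\ge0$,
\begin{equation}\label{trans}
\int h(w,u)\dd\mu_s=\int_{\R^n}\int_{\R^n}h(x,u)\dd u\dd x\qquad\text{for each } w\in\{v,v_*,v'\}.
\end{equation}
The next lemma is the only place where (i) and (ii) are used.

\begin{lemma}\label{L1}
For every Borel function $h\ge0$ on $\R^n$,
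\[
\int h(u^\pm)\dd m_s\le c_\pm^{-n}\int_{\R^n}h(x)\dd x .
\]
\end{lemma}

\begin{proof}
Rotating $u$ and $\omega$ together preserves $m_s$ and rotates $u^\pm$. So neither side changes if $h$ is averaged over rotations, and we may assume $h(x)=h_0(|x|)$. By \eqref{vel} we have $|u^\pm|=\ell_\pm(|u|)$, where, with $z=2c_-\rho$,
\[
\ell_-(\rho)=c_-\rho+\tfrac12 z\,e(z),\qquad
\ell_+(\rho)=\rho\Bigl(\tfrac{1+s}2+(1-\beta(z))^2\,\tfrac{1-s}2\Bigr)^{1/2}.
\]
By (i) and (ii), the functions $\ell_\pm(\rho)-c_\pm\rho$ are locally absolutely continuous, non-decreasing and zero at $\rho=0$. Thus $\ell_\pm\ge c_\pm\rho$ and $\ell_\pm'\ge c_\pm$ almost everywhere, and
\[
c_\pm^n\int_0^\infty h_0(\ell_\pm)\,\rho^{n-1}\dd\rho\le\int_0^\infty h_0(\ell_\pm)\,\ell_\pm^{\,n-1}\ell_\pm'\dd\rho=\int_0^\infty h_0(y)\,y^{n-1}\dd y .\qedhere
\]
\end{proof}

From now on $F,G,\Psi$ are probability densities on $\R^n$. In integrals against $\mu_s$, the functions $f,F$ are evaluated at $v$, the functions $g,G$ at $v_*$, and the functions $\psi,\Psi$ at $v'$. We use the convention $0^0=1$.

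\begin{lemma}\label{L2}
If $t_-,t_+\ge0$ and $t_-+t_+\le1$, then
\[
\int F^{1-t_+}\,G^{1-t_-}\,\Psi^{t_-+t_+}\dd\mu_s\le c_-^{-nt_-}\,c_+^{-nt_+}.
\]
\end{lemma}

\begin{proof}
Write $v_*=v-u$, $v'=v-u^-$ and $v'=v_*+u^+$ in turn, and apply Lemma \ref{L1} in the last two cases. This gives
\[
\int FG\dd\mu_s=1,\qquad\int F\Psi\dd\mu_s\le c_-^{-n},\qquad\int G\Psi\dd\mu_s\le c_+^{-n}.
\]
The integrand equals $(FG)^{1-t_--t_+}(F\Psi)^{t_-}(G\Psi)^{t_+}$, so H\"older's inequality finishes the proof.
\end{proof}

To bound $Q^+$ from $L^p\times L^q$ to $L^r$, it suffices to bound the right side of \eqref{slice} for nonnegative Borel functions with
\begin{equation}\label{norm}
\|f\|_p=\|g\|_q=\|\psi\|_{r'}=1.
\end{equation}
Indeed, by \eqref{trans} that expression ignores changes on null sets. Once bounded, it is therefore the integral of $\psi$ against an absolutely continuous, locally finite measure. The density of this measure is $Q^+(f,g)$, and the converse of H\"older's inequality bounds its $L^r$ norm, also for $r=1$ and $r=\infty$. General $f,g$ are handled by bilinearity and $|Q^+(f,g)|\le Q^+(|f|,|g|)$.

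\section{Young's Inequality for Hard Potentials}

We prove Theorem \ref{Young}. Suppose first that $\lambda=0$, and assume \eqref{norm}. Take $F=f^p$, $G=g^q$ and $\Psi=\psi^{r'}$, using an arbitrary probability density wherever the exponent is infinite. Then $fg\psi\le F^{1/p}G^{1/q}\Psi^{1/r'}$ almost everywhere. Lemma \ref{L2} with $t_-=1/q'$ and $t_+=1/p'$, inserted in \eqref{slice}, gives
\begin{equation}\label{Y0}
\|Q_0^+(f,g)\|_r\le A\bigl(\tfrac1{q'},\tfrac1{p'}\bigr)\|f\|_p\|g\|_q,
\end{equation}
where $Q_0^+$ is the gain operator with $\lambda=0$.

For the weights, note that $2v'=v+v_*+(1-\beta)u+\beta|u|\omega$. Hence
\[
|v'|\le\tfrac12\bigl(|v+v_*|+|v-v_*|\bigr)\le\bigl(|v|^2+|v_*|^2\bigr)^{1/2}.
\]
It follows that $\br{v'}\le\sqrt2\,\br v\br{v_*}$, and clearly $|u|\le2\br v\br{v_*}$. By \eqref{weak}, for $f,g\ge0$,
\[
\br\cdot^\alpha\,Q^+(f,g)\le2^{\lambda+\frac\alpha2}\,Q_0^+\bigl(\br\cdot^{\alpha+\lambda}f,\ \br\cdot^{\alpha+\lambda}g\bigr).
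\]
The theorem follows from \eqref{Y0} and $\|\br\cdot^kf\|_p\le\|f\|_{L^p_k}\le2^{1/p}\|\br\cdot^kf\|_p$. \qed

\section{Hardy-Littlewood-Sobolev Inequality for Soft Potentials}

We prove Theorem \ref{HLS}. The number $(1/p-1/r)_++(1/q-1/r)_+$ is one of
\[
0,\qquad \tfrac1p-\tfrac1r=\kappa-\tfrac1q,\qquad \tfrac1q-\tfrac1r=\kappa-\tfrac1p,\qquad\kappa-\tfrac1r .
\]
Each of these is less than both $\kappa$ and $1/r'$, so admissible pairs exist. Fix one. The same identities and \eqref{adm} give $0<\eta<1$.

\subsection{A pointwise estimate}
Fix $s$, assume \eqref{norm}, and let $F=f^p$, $G=g^q$, $\Psi=\psi^{r'}$. With $t_\pm=\sigma_\pm/\kappa$ and a number $\tau>0$ to be chosen, put
\[
Y=F^{1-t_+}G^{1-t_-}\Psi^{t_-+t_+},\qquad M=\max\{F,G,\Psi\},\qquad W=\frac{\tau}{V_n|u|^n}.
\]
Let $\vartheta=\kappa/\eta>\kappa$. By the definition of $\eta$, the exponents of $F,G,\Psi$ in $Y^\vartheta$ are at most $1/p,\,1/q,\,1/r'$ respectively. The former add up to $2\vartheta$ and the latter to $2-\delta$. Therefore $\vartheta<1$, and
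\[
fg\psi\le M^{2-\delta},\qquad fg\psi\le Y^\vartheta M^{2-\delta-2\vartheta}.
\]
Set $\gamma=\delta/(1-\vartheta)$, so that $1<\gamma\le2$. Multiplying both bounds by $W^\delta$ gives
\begin{align*}
fg\psi\,W^\delta&\le M^{2-\delta}W^\delta,\\
fg\psi\,W^\delta&\le Y^\vartheta\bigl(M^{2-\gamma}W^\gamma\bigr)^{1-\vartheta}\le\max\bigl\{Y,\ M^{2-\gamma}W^\gamma\bigr\}.
\end{align*}
So $fg\psi\,W^\delta\le Y+\phi(M,W)$, where
\[
\phi(x,y)=\min\bigl\{x^{2-\delta}y^\delta,\ x^{2-\gamma}y^\gamma\bigr\}.
\]
At each point $M$ is one of $F,G,\Psi$, and we conclude that
\begin{equation}\label{key}
fg\psi\,W^\delta\le Y+\phi(F,W)+\phi(G,W)+\phi(\Psi,W).
\end{equation}

\subsection{Integration}
By Lemma \ref{L2},
\[
\int Y\dd\mu_s\le J:=c_-^{-nt_-}c_+^{-nt_+}.
\]
The set $\{u:W(u)>y\}$ has measure $\tau/y$, and $\delta<1<\gamma$. Splitting the integral at $y=x$, we find for every $x\ge0$
\begin{equation}\label{oneD}
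\int_{\R^n}\phi(x,W(u))\dd u=\tau\int_0^\infty\phi(x,y)\frac{\mathrm{d}y}{y^2}
=\tau x\Bigl(\frac1{\gamma-1}+\frac1{1-\delta}\Bigr)=\frac{\tau\delta\,x}{\kappa(1-\eta)} .
\end{equation}
The result is linear in $x$. By \eqref{trans}, each of the last three terms of \eqref{key} therefore has integral $\tau\delta/(\kappa(1-\eta))$. Since $|u|^\lambda=(V_nW/\tau)^\delta$, we obtain
\[
\int fg\psi\,|u|^\lambda\dd\mu_s\le\Bigl(\frac{V_n}\tau\Bigr)^\delta\Bigl(J+\frac{3\tau\delta}{\kappa(1-\eta)}\Bigr).
\]
With the choice $\tau=(1-\eta)J/3$, the right side equals
\[
\frac1\kappa\Bigl(\frac{3V_n}{1-\eta}\Bigr)^\delta J^\kappa=\frac1\kappa\Bigl(\frac{3V_n}{1-\eta}\Bigr)^\delta c_-^{-n\sigma_-}c_+^{-n\sigma_+}.
\]
Inserting this in \eqref{slice} proves \eqref{HLSineq}. \qed

\medskip
\noindent{\bf Remark.} The threshold for $\sigma_-$ in \eqref{adm} cannot be lowered. For small $\varepsilon$, take $b$ supported where $\varepsilon/2\le c_-\le\varepsilon$, with $A(0,0)=1$. Let $f,g,\psi$ be the indicators of the closed balls about the origin of radii $\varepsilon,1,5\varepsilon$. Where $fg\ne0$ we have $|u|\le2$ and $|v'|\le5\varepsilon$, so \eqref{weak} is at least $2^\lambda V_n^2\varepsilon^n$. The norm of $Q^+$ is then at least a constant times $\varepsilon^{-n(1/p-1/r)}$, while $A(\sigma_-,\sigma_+)$ is comparable to $\varepsilon^{-n\sigma_-}$.

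\section{Some complements}

\subsection{The original constants for soft potentials}
For $\kappa<\nu<1$, let $\mathcal H(\nu)$ be the least constant in the classical HLS inequality, written for probability densities as
\begin{equation}\label{classical}
\int_{\R^n}\int_{\R^n}F(x)^\nu\,G(y)^{1+\kappa-\nu}\,|x-y|^\lambda\dd x\dd y\le\mathcal H(\nu).
\end{equation}
The constants of \cite[Section 5]{ACG} are as follows. For $r<q$ one fixes $a\in(1,\infty)$ such that $a/r'$ and $a'/q$ lie in $(\kappa,1)$, and the constant is
\[
D_1=A(\kappa/a,0)\,C_2^{1/a}C_3^{1/a'}.
\]
Here $C_2\ge\mathcal H(a/r')$ and $C_3\ge\mathcal H(a'/q)$ are explicit bounds taken from \cite{LL}. For $r<p$ the constant $D_2$ is formed in the same way, with $p$ in place of $q$ and with $A(0,\kappa/a)$. In the remaining range, $(1/p,1/q)$ is written as a convex combination of one point of each kind, with the same $r$, and the constant is $D_1^tD_2^{1-t}$.

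In the first case $(\kappa/a,0)$ is admissible: the three conditions \eqref{adm} amount to $a'/q>\kappa$, $r<q$ and $a/r'>\kappa$. Likewise $(0,\kappa/a)$ is admissible in the second case. Conditions \eqref{adm} are preserved under convex combinations, and $\log A$ is convex. Hence in all three cases there is an admissible pair for which $A(\sigma_-,\sigma_+)$ is at most the angular factor of \cite{ACG}.

To match the numerical factors too, we use the sharp weak Young inequality \cite[Section 4.3]{LL}. It states that \eqref{classical} remains true, with the same constant, if $|x-y|^\lambda$ is replaced by $K(x-y)$, where $K\ge0$ and
\begin{equation}\label{K}
\int_EK(x)\dd x\le\kappa^{-1}V_n^\delta\,|E|^\kappa\qquad\text{for all measurable }E.
\end{equation}
(Riesz's rearrangement inequality reduces this to symmetric decreasing functions. For these it follows from \eqref{classical}, because the right side of \eqref{K} is the integral of $|x|^\lambda$ over the centered ball of volume $|E|$.)

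\begin{proposition}\label{const}
Let $\lambda,p,q,r$ be as in Theorem \ref{HLS}. Suppose that $(1/p,1/q,1/r')$ is a finite convex combination $\sum_j\theta_jx_j$, where $x_j$ is a permutation of $(\nu_j,1+\kappa-\nu_j,0)$ and $\kappa<\nu_j<1$. Let $\theta_+$ and $\theta_-$ be the total weights of the $x_j$ whose first, respectively second, entry is zero. Then
\[
\|Q^+(f,g)\|_r\le A(\kappa\theta_-,\kappa\theta_+)\prod_j\mathcal H(\nu_j)^{\theta_j}\;\|f\|_p\|g\|_q .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L1}, for every Borel set $E$,
\[
\int_{\{u^\pm\in E\}}|u|^\lambda\dd m_s\le\int_0^\infty\min\bigl\{c_\pm^{-n}|E|,\ V_ny^{-1/\delta}\bigr\}\dd y=c_\pm^{-n\kappa}\,\kappa^{-1}V_n^\delta|E|^\kappa .
\]
So the image of $|u|^\lambda\dd m_s$ under $u^\pm$ has a density $c_\pm^{-n\kappa}K_\pm$, where $K_\pm$ satisfies \eqref{K}. Consequently $\int F^{x_{j1}}G^{x_{j2}}\Psi^{x_{j3}}|u|^\lambda\dd\mu_s$ is at most $\mathcal H(\nu_j)$ times $c_+^{-n\kappa}$, $c_-^{-n\kappa}$ or $1$, according as the first, second or third entry of $x_j$ is zero. Now apply H\"older's inequality with weights $\theta_j$ for the measure $|u|^\lambda\dd\mu_s$, and use \eqref{slice}.
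\end{proof}

For $r<q$, the decomposition
\[
\Bigl(\frac1p,\frac1q,\frac1{r'}\Bigr)=\frac1a\Bigl(1+\kappa-\frac a{r'},\,0,\,\frac a{r'}\Bigr)+\frac1{a'}\Bigl(1+\kappa-\frac{a'}q,\,\frac{a'}q,\,0\Bigr)
\]
gives a constant at most $D_1$. Exchanging the roles of $f$ and $g$ gives $D_2$. A convex combination of two such decompositions gives at most $D_1^tD_2^{1-t}$, again by the convexity of $\log A$.

\subsection{Weakly integrable potentials}
The proof in Section 5 uses only the distribution function of $|u|^\lambda$. It therefore gives \cite[Corollary 7]{ACG} without the assumption that the potential is radial and non-increasing.

\begin{corollary}
Let $\delta,p,q,r,\sigma_\pm,\eta$ be as in Theorem \ref{HLS}. Replace $|u|^\lambda$ in \eqref{weak} by a Borel function $\Phi(u)\ge0$ such that $|\{\Phi>y\}|\le(N/y)^{1/\delta}$ for some $N>0$ and all $y>0$. Then \eqref{HLSineq} holds with $N$ in place of $V_n^\delta$.
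\end{corollary}

\begin{proof}
Take $W=\tau(\Phi/N)^{1/\delta}$, so that $|\{W>y\}|\le\tau/y$. Since $\phi(x,\cdot)$ is non-decreasing and vanishes at $0$, the first equality in \eqref{oneD} becomes an upper bound. The rest of Section 5 is unchanged, with $\Phi=N(W/\tau)^\delta$ in place of $|u|^\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{AC} R. J. Alonso and E. Carneiro, \emph{Estimates for the Boltzmann collision operator via radial symmetry and Fourier transform}, Adv. Math. 223 (2010), 511--528.

\bibitem{ACG} R. J. Alonso, E. Carneiro and I. M. Gamba, \emph{Convolution inequalities for the Boltzmann collision operator}, Comm. Math. Phys. 298 (2010), 293--322; arXiv:0902.0507.

\bibitem{AG} R. J. Alonso and I. M. Gamba, \emph{The Boltzmann equation for hard potentials with integrable angular transition: Coerciveness, exponential tails rates, and Lebesgue integrability}, arXiv:2211.09188.

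\bibitem{AlG} N. J. Alves and L. Grafakos, \emph{Uniform boundedness of parametric bilinear fractional integrals}, arXiv:2508.01657.

\bibitem{AL} I. Ampatzoglou and T. L\'eger, \emph{Moment-preserving Young's inequality for the hard potential Boltzmann gain operator}, arXiv:2505.09554.

\bibitem{DKR} R. Duduchava, R. Kirsch and S. Rjasanow, \emph{On estimates of the Boltzmann collision operator with cutoff}, J. Math. Fluid Mech. 8 (2006), 242--266.

\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, \emph{On the Boltzmann equation for diffusively excited granular media}, Comm. Math. Phys. 246 (2004), 503--541.

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Some remarks on multilinear maps and interpolation}, Math. Ann. 319 (2001), 151--180.

\bibitem{G} T. Gustafsson, \emph{Global $L^p$-properties for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. 103 (1988), 1--38.

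\bibitem{HJKL} L.-B. He, J.-C. Jiang, H.-W. Kuo and M.-H. Liang, \emph{The $L^p$ estimate for the gain term of the Boltzmann collision operator and its application}, arXiv:2404.05517.

\bibitem{H} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. 6 (1999), 1--15.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{MV} C. Mouhot and C. Villani, \emph{Regularity theory for the spatially homogeneous Boltzmann equation with cut-off}, Arch. Ration. Mech. Anal. 173 (2004), 169--212.

\end{thebibliography}

\end{document}
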